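\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Minimal Immersions by the First Eigenfunctions and Berger's Problem for Conformally Flat $n$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conformally flat tori of arbitrary dimension and their minimal immersions into spheres by the first eigenfunctions ($\lambda_1$-minimal immersions). L\"u, Wang and Xie classified these immersions in dimensions $3$ and $4$, where all of them are homogeneous. We prove that homogeneity holds up to dimension $9$, so that in this range the immersions correspond exactly to semi-eutactic lattices with their eutaxy coefficients. Homogeneity fails in every dimension $n\geq10$, and in dimension $10$ it fails for exactly one torus. We also solve Berger's problem for conformally flat tori in all dimensions: every conformally flat metric on the $n$-torus satisfies $\lambda_1(g)V(g)^{2/n}\leq4\pi^2\gamma_n$, where $\gamma_n$ is Hermite's constant. Equality holds only for the flat tori dual to the densest lattice packings. For $n=3,4$ this answers a question of L\"u, Wang and Xie.
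\end{abstract}

\noindent{\bf Keywords:} Minimal immersions; First eigenvalue; Conformally flat tori; Eutactic lattices; Hermite's constant; Berger's problem

\noindent{\bf MSC(2020):} 53C42, 58J50, 11H55

\section{Introduction}

By Takahashi's theorem \cite{Taka}, an $n$-dimensional submanifold of a unit sphere is minimal precisely when its coordinates are Laplace eigenfunctions with eigenvalue $n$. The immersion is called \emph{$\lambda_1$-minimal} when $n$ is the first positive eigenvalue. Such immersions arise from the critical metrics \cite{EI00} of the functional
$$\mathcal L_1(g)\triangleq\lambda_1(g)V(g)^{\frac2n},$$
where $V(g)$ is the volume. Berger's problem asks for the supremum of $\mathcal L_1$.

On the $2$-torus both subjects are well understood. The Clifford torus and the equilateral torus are the only $\lambda_1$-minimal examples \cite{MR,EI00}. The equilateral torus maximizes $\mathcal L_1$ among flat metrics by Berger \cite{Berger}, and among all metrics by Nadirashvili \cite{Nadi}; Kang \cite{Kang} recently gave another proof. For $n\geq3$ the functional is unbounded \cite{CD}, although it is bounded on each conformal class \cite{LY,EI86}. Korevaar's estimate \cite{Kor} gives a non-sharp bound that is uniform over all conformally flat metrics on the $n$-torus.

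L\"u, Wang and Xie \cite{LWX} classified the $\lambda_1$-minimal immersions of conformally flat $3$-tori and $4$-tori, and found that they are all homogeneous. In \cite{LWX2} they pointed out the connection with semi-eutactic lattices, and constructed non-homogeneous minimal flat $3$-tori using higher eigenfunctions. Our first two theorems determine how far homogeneity persists for the first eigenfunctions.

Let $L\subset\R^n$ be a lattice, scaled so that its shortest nonzero vectors $\pm\xi_1,\dots,\pm\xi_N$ have length $2$. Its \emph{eutaxy polytope} is
$$P(L)\triangleq\Big\{(a_1,\dots,a_N)\ \Big|\ a_j\geq0,\ \ \sum_{j=1}^Na_j\,\xi_j\xi_j^t=\frac4nI_n\Big\}.$$
The lattice is \emph{semi-eutactic} if $P(L)\neq\varnothing$, and \emph{eutactic} if $P(L)$ contains a point with all $a_j>0$. We write $T_L=\R^n/L^*$ for the flat torus whose dual lattice is $L$.

\begin{mainthm}\label{thm1}
Let $2\leq n\leq9$. Every $\lambda_1$-minimal immersion of a conformally flat $n$-torus is homogeneous. Up to congruence, these immersions are exactly the maps
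\begin{equation}\label{eq-homog}
T_L\longrightarrow\Sp^{2N-1},\qquad u\longmapsto\big(\sqrt{a_1}\,e^{2\pi i\ip{\xi_1}{u}},\dots,\sqrt{a_N}\,e^{2\pi i\ip{\xi_N}{u}}\big),
\end{equation}
with $L$ semi-eutactic and $a\in P(L)$. Two of them are congruent if and only if an isometry between the lattices matches their coefficients.
\end{mainthm}

Each dimension has only finitely many semi-eutactic lattices up to similarity \cite{BM}. The bound $n\leq9$ is optimal, and the first exception is unique.

\begin{mainthm}\label{thm2}
Non-homogeneous $\lambda_1$-minimal immersions of flat $n$-tori exist for every $n\geq10$. Up to dilation, exactly one conformally flat $10$-torus admits one, namely $T_L$ for the lattice $L=Q_{10}$ of Section~\ref{sec-ex}. Modulo ambient isometries, the $\lambda_1$-minimal immersions of this torus form a compact convex set of dimension $95$, in which the homogeneous ones form a polytope of dimension $75$.
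\end{mainthm}

We turn to Berger's problem. Among flat metrics it is the lattice packing problem (see \cite{KOT}), and the maximum of $\mathcal L_1$ is $4\pi^2\gamma_n$. Here
$$\gamma_n=\max_L\ \frac{\min\{|\xi|^2: \xi\in L\setminus\{0\}\}}{\operatorname{covol}(L)^{2/n}}$$
is Hermite's constant, and the lattices attaining it are called \emph{densest}. It was asked in \cite{LWX} whether, for $n=3,4$, the flat maxima $4\sqrt[3]2\,\pi^2$ and $4\sqrt2\,\pi^2$ bound $\mathcal L_1$ on all conformally flat metrics. Theorem~2 of that paper treats the conformal classes in which the flat metric has a first eigenvalue of large multiplicity. We answer the question with no additional hypothesis and in every dimension.

\begin{mainthm}\label{thm3}
Let $n\geq2$. Every smooth conformally flat metric $g$ on the $n$-torus satisfies
$$\lambda_1(g)V(g)^{\frac2n}\leq4\pi^2\gamma_n .$$
Equality holds if and only if $g$ is flat and its dual lattice is a densest lattice.
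\end{mainthm}

Table~\ref{tab} lists the resulting maxima in dimensions $n\leq8$ and $n=24$, where the densest lattice is known and unique \cite{Mar,CK}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$&2&3&4&5&6&7&8&24\\ \hline
$\max\mathcal L_1/\pi^2$&$8/\sqrt3$&$4\sqrt[3]2$&$4\sqrt2$&$4\sqrt[5]8$&$8/\sqrt[6]3$&$4\sqrt[7]{64}$&$8$&$16$\\ \hline
Dual lattice&$A_2$&$A_3$&$D_4$&$D_5$&$E_6$&$E_7$&$E_8$&Leech\\ \hline
\end{tabular}
\caption{The maximum of $\mathcal L_1$ among conformally flat metrics on the $n$-torus}\label{tab}
\end{table}

Theorem~\ref{thm3} follows from Minkowski's inequality for successive minima and an estimate in each conformal class.

\begin{mainthm}\label{thm4}
Let $g_0$ be the flat metric of $T_L$, where $L\subset\R^n$ is any lattice and $n\geq2$. Let $\xi_1,\dots,\xi_n\in L$ be linearly independent. Then every smooth metric $g$ conformal to $g_0$ satisfies
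$$\lambda_1(g)V(g)^{\frac2n}\leq4\pi^2\big(|\xi_1|^2\cdots|\xi_n|^2\big)^{\frac1n}\,V(g_0)^{\frac2n}.$$
Equality holds if and only if $g$ is a constant multiple of $g_0$ and all the $\xi_j$ are shortest vectors of $L$.
\end{mainthm}

The closest earlier result is due to El Soufi and Ilias \cite{EI03}. They proved such a bound, for a basis of $L$, with the arithmetic mean of the $|\xi_j|^2$ in place of the geometric mean. Their bound tends to infinity as the lattice degenerates at fixed volume, so it cannot give Theorem~\ref{thm3}. Nor can one simply compare $g$ with $g_0$: the flat metric is not maximal in its conformal class when its first eigenvalue has multiplicity two \cite{Narita}. For $n=2$, Theorem~\ref{thm3} is Nadirashvili's theorem, and Kang's bound \cite{Kang} in each conformal class is at least as strong as Theorem~\ref{thm4}. The new cases are $n\geq3$.

Our proof of Theorem~\ref{thm4} uses the balancing method of Hersch \cite{Hersch} and Li--Yau \cite{LY}. The test maps are products of circles, as in \cite{EIR,EI03,Kang}. In dimension $2$, Kang controls their energy through Bryant's computation of conformal areas \cite{Bryant}. Here we choose the radii so that the inequality of arithmetic and geometric means splits the $n$-energy into one-dimensional integrals. For Theorems~\ref{thm1} and~\ref{thm2} we start from the linear equations of \cite{LWX,LWX2}. A non-homogeneous solution produces two systems of lines in $\R^{n-1}$ with the same second moment and with mutual cosines at most $\frac13$. This forces $n-1\geq9$, and the case of equality can be determined completely.

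The paper is organized as follows. Section~\ref{sec-pre} describes the $\lambda_1$-minimal immersions of a flat torus in terms of its shortest dual vectors. Section~\ref{sec-ex} contains the non-homogeneous examples. Section~\ref{sec-lat} studies quadratic relations among shortest vectors, and Section~\ref{sec-class} deduces Theorems~\ref{thm1} and~\ref{thm2}. Theorems~\ref{thm3} and~\ref{thm4} are proved in Section~\ref{sec-berger}, which is independent of Sections~\ref{sec-ex}--\ref{sec-class}.

\section{On $\lambda_1$-minimal immersions of flat tori}\label{sec-pre}

\subsection{Conformally flat tori and lattices}

Vectors are written as columns. The torus $T_L=\R^n/L^*$ carries the Euclidean metric $g_0$, with volume $1/\operatorname{covol}(L)$. Its eigenfunctions are $e^{2\pi i\ip{\xi}{u}}$ for $\xi\in L$, with eigenvalues $4\pi^2|\xi|^2$. A \emph{conformally flat torus} is some $T_L$ with a metric conformal to $g_0$.

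\begin{remark}\rm
Every locally conformally flat metric on the $n$-torus is of this form. For $n=2$ this is uniformization. For $n\geq3$, a closed locally conformally flat manifold with abelian fundamental group is finitely and conformally covered by a sphere, a flat torus or a Hopf manifold $\Sp^1\times\Sp^{n-1}$ \cite{Kuiper,Goldman}. Only the flat torus can cover a torus. The deck transformations of the universal cover $\R^n$ are then similarities without fixed points, hence isometries. So the conformal class contains a flat metric, and Bieberbach's theorem identifies it with some $T_L$.
\end{remark}

Montiel--Ros \cite{MR} and El Soufi--Ilias \cite{EI86} proved that a conformal class on a closed manifold, other than the class of the round sphere, contains at most one metric induced by a $\lambda_1$-minimal immersion. On $T_L$ such a metric must therefore be translation invariant. Thus, as observed in \cite{LWX}, a $\lambda_1$-minimal conformally flat torus is flat.

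From here to the end of Section~\ref{sec-class}, $L$ is scaled so that the set $S$ of its shortest nonzero vectors consists of vectors of length $2$. The metric induced by a $\lambda_1$-minimal immersion of $T_L$ is then $\frac{16\pi^2}{n}g_0$. We identify a sphere with an equator of any larger sphere. Two immersions are \emph{congruent} if they differ by isometries of the domain and of the target.

\begin{definition}\rm
An isometric immersion $x:T_L\to\Sp^m$ is \emph{homogeneous} if every translation of $T_L$ is induced by an isometry of $\Sp^m$.
\end{definition}

This is equivalent to the image being an orbit of a group of ambient isometries. Indeed, in that case the Killing fields of the group pull back to Killing fields on $T_L$ that span each tangent space, and these are the constant vector fields.

\subsection{The moduli space}

For $\eta\in L\setminus\{0\}$ put
$$W_\eta\triangleq\{w\in\R^n\mid w+\tfrac\eta2\in S,\ w-\tfrac\eta2\in S\}.$$
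This is a centered form of the $\eta$-set of \cite{LWX}. It is symmetric under $w\mapsto-w$, and each $w\in W_\eta$ satisfies
\begin{equation}\label{eq-w}
\ip{w}{\eta}=0,\qquad |w|^2=4-\tfrac14|\eta|^2 .
\end{equation}
Let $\mathcal R_\eta$ be the space of even functions $h:W_\eta\to\R$ with
\begin{equation}\label{eq-rel}
\sum_{w\in W_\eta}h(w)=0,\qquad\sum_{w\in W_\eta}h(w)\,ww^t=0 .
\end{equation}
The next proposition restates the equations of \cite[Section~2]{LWX2} in the form that we need.

\begin{proposition}\label{prop-moduli}
Modulo ambient isometries, the $\lambda_1$-minimal immersions of $T_L$ correspond bijectively to the positive semi-definite Hermitian matrices $H=(H(\xi,\zeta))_{\xi,\zeta\in S}$ with $H(-\xi,-\zeta)=H(\zeta,\xi)$ such that
\begin{enumerate}
\item[(1)] $\sum_{\xi\in S}H(\xi,\xi)\,\xi\xi^t=\frac4nI_n$;
\item[(2)] for every $\eta\in L\setminus\{0\}$, the function $h_\eta(w)\triangleq H(w+\frac\eta2,w-\frac\eta2)$ lies in $\mathcal R_\eta\otimes\mathbb C$.
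\end{enumerate}
The immersion is homogeneous if and only if $H$ is diagonal. In that case it is \eqref{eq-homog} with $a_j=2H(\xi_j,\xi_j)$.
\end{proposition}

\begin{proof}
A map $x:T_L\to\R^{m+1}$ by first eigenfunctions has the form $\sum_{\xi\in S}v_\xi e^{2\pi i\ip{\xi}{u}}$ with $v_{-\xi}=\bar v_\xi$. Put $H(\xi,\zeta)=v_\xi\cdot\bar v_\zeta$, so that
\begin{equation}\label{eq-kernel}
\ip{x(u)}{x(u')}=\sum_{\xi,\zeta\in S}H(\xi,\zeta)\,e^{2\pi i(\ip{\xi}{u}-\ip{\zeta}{u'})}.
\end{equation}
This kernel determines $x$ up to an orthogonal transformation. Conversely, any positive semi-definite $H$ with the stated symmetry makes the right-hand side a real positive semi-definite kernel built from first eigenfunctions. Diagonalizing it produces $x$.

The matrix of the metric induced by $x$ is
$$4\pi^2\sum_{\xi,\zeta\in S}H(\xi,\zeta)\,\xi\zeta^t\,e^{2\pi i\ip{\xi-\zeta}{u}} .$$
Its constant term equals $\frac{16\pi^2}nI_n$ exactly when (1) holds. The symmetry of $H$ makes $h_\eta$ even, so the Fourier coefficient at $\eta\neq0$ is
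$$4\pi^2\sum_{w\in W_\eta}h_\eta(w)\big(ww^t-\tfrac14\eta\eta^t\big).$$
Since $W_\eta\perp\eta$, this vanishes exactly when (2) holds. Moreover (1), (2) and \eqref{eq-kernel} give $|x|^2=\tr H=1$, and minimality follows from Takahashi's theorem.

Finally, $x$ is homogeneous if and only if \eqref{eq-kernel} is invariant under simultaneous translation of $u$ and $u'$, that is, if and only if $H$ is diagonal.
\end{proof}

Denote the set of these matrices by $\mathcal M(L)$. It is compact and convex, and its diagonal elements form a copy of $P(L)$. By (1), it is nonempty exactly when $L$ is semi-eutactic.

\begin{corollary}\label{cor-dim}
If $L$ is eutactic, then $\dim\mathcal M(L)=\dim P(L)+\sum_{\eta\in L\setminus\{0\}}\dim\mathcal R_\eta$. In particular, $T_L$ then has a non-homogeneous $\lambda_1$-minimal immersion if and only if $\mathcal R_\eta\neq0$ for some $\eta$.
\end{corollary}

\begin{proof}
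The set $\mathcal M(L)$ contains a positive definite diagonal matrix, so it has the dimension of the affine space defined by the linear conditions. The only coupling between different $\eta$ is $h_{-\eta}=\overline{h_\eta}$. Hence each pair $\pm\eta$ contributes $2\dim\mathcal R_\eta$ real parameters.
\end{proof}

\section{Examples of non-homogeneous $\lambda_1$-minimal flat tori}\label{sec-ex}

Index the coordinates of $\R^{10}$ by $I=\{0\}\cup\{ij\mid1\leq i,j\leq3\}$, and identify subsets of $I$ with vectors of $\mathbb F_2^{I}$. Let $\mathcal C$ be the binary code spanned by the six words
$$\mathsf r_i=\{0,i1,i2,i3\},\qquad\mathsf c_j=\{0,1j,2j,3j\},\qquad1\leq i,j\leq3,$$
and define
$$Q_{10}\triangleq\{y\in\Z^{I}\mid y\bmod2\in\mathcal C\}.$$
This lattice is known; see \cite{CS94}. We verify the properties that we use.

\begin{lemma}\label{lem-Q}
\begin{enumerate}
\item[(1)] The shortest vectors of $Q_{10}$ have length $2$. They are the $20$ vectors $\pm2e_p$ and the $240$ vectors with entries $\pm1$ supported on one of the words $\mathsf r_i$, $\mathsf c_j$, $\mathsf r_i+\mathsf c_j$.
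\item[(2)] Each $p\in I$ lies in six of these fifteen words. After deleting $p$, they are the rows and columns of a $3\times3$ array filled with $I\setminus\{p\}$.
\item[(3)] Every point of $\R^{10}$ lies at distance less than $2$ from $Q_{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A sum of $k$ of the $\mathsf r_i$ and $l$ of the $\mathsf c_j$ contains $k(3-l)+l(3-k)$ indices $ij$, and contains $0$ when $k+l$ is odd. The six generators sum to zero, so we may assume $k+l\leq3$. For $(k,l)=(1,0),(1,1),(2,0),(2,1),(3,0)$ the weights are $4,4,6,6,10$, and the remaining nonzero cases are symmetric to these. This proves (1), and shows that $I\in\mathcal C$.

(2) For $p=0$ this is the definition. By symmetry it remains to treat $p=11$, where the array is
$$\begin{matrix}0&12&13\\31&23&22\\21&33&32\end{matrix}$$

(3) We use the second moment argument familiar from coding theory \cite{HKM}. The lattice is invariant under $2\Z^{10}$ and under sign changes of the coordinates. So we may take the point to be $y=\frac12(\mathbf 1+\delta)$ with $\delta\in[-1,1]^{10}$, where $\mathbf 1=(1,\dots,1)^t$. Write the codewords as $\frac12(\mathbf 1+\varepsilon)$ with $\varepsilon\in\{\pm1\}^{10}$.

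For $p\neq q$, by (2), some codeword contains $p$ but not $q$. Hence $\varepsilon_p\varepsilon_q$ has mean zero over $\mathcal C$, and $\ip{\delta}{\varepsilon}^2$ has mean $|\delta|^2$. As $I\in\mathcal C$, the set of these $\varepsilon$ is symmetric, so one of them satisfies $\ip{\delta}{\varepsilon}\geq|\delta|$. For it,
$$|\delta-\varepsilon|^2\leq9+(|\delta|-1)^2\leq9+(\sqrt{10}-1)^2<16 .$$
The distance from $y$ to the corresponding codeword is $\frac12|\delta-\varepsilon|<2$.
\end{proof}

\begin{example}\label{ex-10}\rm
Put $t_p=2\pi u_p$ and $c(t)=(\cos t,\sin t)$. Consider the maps
\begin{gather*}
\Phi=\tfrac1{\sqrt3}\big(c(t_{i1})\otimes c(t_{i2})\otimes c(t_{i3})\big)_{1\leq i\leq3},\qquad
\Psi=\tfrac1{\sqrt3}\big(c(t_{1j})\otimes c(t_{2j})\otimes c(t_{3j})\big)_{1\leq j\leq3},\\
\Theta=\tfrac13\big(c(2t_{ij})\big)_{1\leq i,j\leq3}.
\end{gather*}
The first two take values in $\Sp^{23}$ and induce the same metric $\frac13\sum dt_{ij}^2$. The third takes values in $\Sp^{17}$ and induces $\frac49\sum dt_{ij}^2$. Define
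$$x=\Big(\sqrt{\tfrac25}\,\cos t_0\;\Phi,\ \ \sqrt{\tfrac25}\,\sin t_0\;\Psi,\ \ \sqrt{\tfrac35}\;\Theta\Big)\in\Sp^{65}.$$
By Lemma~\ref{lem-Q}(1), the coordinates of $x$ are first eigenfunctions of $T_{Q_{10}}$. The induced metric is
$$\tfrac25\,dt_0^2+\big(\tfrac2{15}+\tfrac4{15}\big)\sum dt_{ij}^2=\tfrac{16\pi^2}{10}\,g_0,$$
so $x$ is a $\lambda_1$-minimal immersion.

Let $t'$ be obtained from $t$ by adding $\frac\pi2$ to $t_{11},t_{12},t_{13}$. Then
$$\ip{x(t)}{x(t')}=\tfrac4{15}\cos^2t_0+\tfrac15 .$$
This is not constant, so $x$ is not homogeneous.
\end{example}

\begin{example}\label{ex-n}\rm
For $n>10$ take the product of $x$ with $n-10$ circles,
$$\Big(\sqrt{\tfrac{10}n}\;x,\ \tfrac1{\sqrt n}\,c(4\pi s_1),\dots,\tfrac1{\sqrt n}\,c(4\pi s_{n-10})\Big).$$
This map is defined on $T_L$ for $L=Q_{10}\oplus2\Z^{n-10}$, and induces $\frac{16\pi^2}ng_0$. It is $\lambda_1$-minimal, and the same pairs of points show that it is not homogeneous.
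\end{example}

\section{Shortest vectors in lattices}\label{sec-lat}

Linear relations among the matrices $ww^t$ are known in lattice theory as perfection relations \cite{BM09}. In this section we find the smallest dimension in which they occur on a set $W_\eta$, and we determine the configuration in that dimension. The starting point is the standard bound on angles in a kissing configuration.

\begin{proposition}\label{prop-nine}
If $\mathcal R_\eta\neq0$ for some $\eta\in L\setminus\{0\}$, then $n\geq10$.
\end{proposition}

\begin{proof}
Let $0\neq h\in\mathcal R_\eta$, and put $A=\{h>0\}$ and $B=\{h<0\}$. These sets are symmetric and disjoint, and both are nonempty because $\sum h=0$. By \eqref{eq-w}, all vectors of $W_\eta$ have the same squared length $\ell$. It is positive since $W_\eta$ has more than one element, and $\ell\leq3$ since $|\eta|\geq2$.

For $w,w'\in W_\eta$ we have $w+w'=(w+\frac\eta2)+(w'-\frac\eta2)\in L$, and likewise $w-w'\in L$. If $w'\neq\pm w$, both vectors have length at least $2$, and so
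\begin{equation}\label{eq-third}
|\ip{w}{w'}|\leq\ell-2\leq\frac\ell3 .
\end{equation}
Let $p$ be the positive multiple of $|h|$ that has total mass $1$ on the set $A/\pm$ of lines of $A$. It then has total mass $1$ on $B/\pm$ as well, and by \eqref{eq-rel},
$$M\triangleq\sum_{a\in A/\pm}p(a)\,aa^t=\sum_{b\in B/\pm}p(b)\,bb^t .$$
The symmetric matrix $M$ has trace $\ell$ and annihilates $\eta$. Therefore
\begin{equation}\label{eq-trace}
\frac{\ell^2}{n-1}\leq\tr M^2=\sum_{a\in A/\pm}\ \sum_{b\in B/\pm}p(a)p(b)\ip{a}{b}^2\leq\frac{\ell^2}9 .
\end{equation}
Hence $n\geq10$.
\end{proof}

For the rest of this section we assume $n=10$ and $\mathcal R_\eta\neq0$, and keep the notation $A,B,p$. We call $p(w)$ the \emph{weight} of $w$. Equality holds throughout \eqref{eq-trace}. With \eqref{eq-third}, this gives $\ell=3$, $|\eta|=2$ and the following properties, which are symmetric in $A$ and $B$.
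\begin{enumerate}
\item[(P1)] $\ip ab=\pm1$ for $a\in A$ and $b\in B$. Also $|\ip{w}{w'}|\leq1$ for $w,w'\in A\cup B$ with $w'\neq\pm w$.
\item[(P2)] For $C=A$ or $B$ and every $v\in\eta^\perp$, we have $\sum_{w\in C/\pm}p(w)\ip wv\,w=\frac13v$.
\item[(P3)] A sum of four vectors of $A\cup B$ lies in $L$, so it is zero or has length at least $2$.
\end{enumerate}
From (P2) we get, for every $w\in C$,
\begin{equation}\label{eq-one}
\sum_{w'\in C/\pm}p(w')\ip{w}{w'}^2=1,\qquad\text{and in particular}\quad p(w)\leq\tfrac19 .
\end{equation}

\begin{lemma}\label{lem-pair}
Let $a,a'\in A$ with $\ip{a}{a'}=-t$ and $0\leq t\leq1$. Put $X=\{b\in B\mid\ip ab=\ip{a'}b=1\}$. Then
\begin{equation}\label{eq-X}
\sum_{b'\in X}p(b')=\frac{3-t}6,\qquad\sum_{b'\in X}p(b')\ip{b}{b'}=\frac13\quad\text{for each }b\in X.
\end{equation}
For distinct $b,b'\in X$, either $\ip{b}{b'}\geq t$, or else $t=1$, $\ip b{b'}=-1$ and $b+b'=a+a'$.
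\end{lemma}

\begin{proof}
Each line of $B$ either has exactly one vector in $X$ or is orthogonal to $a+a'$. So (P2) with $v=a+a'$ reads $\sum_{b'\in X}p(b')\,b'=\frac16(a+a')$. Taking inner products with $a$ and with $b$ gives \eqref{eq-X}. Next,
$$|a+a'-b-b'|^2=4-2t+2\ip{b}{b'}.$$
By (P3) this is at least $4$ or is zero. In the second case $\ip b{b'}=t-2$, and (P1) forces $t=1$.
\end{proof}

\begin{lemma}\label{lem-exist}
One of the sets $A,B$ contains two vectors with inner product $-1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the largest value of $|\ip{w}{w'}|$, where $w'\neq\pm w$ lie both in $A$ or both in $B$. Suppose $\tau<1$. By symmetry we may assume $\ip{a}{a'}=-\tau$ for some $a,a'\in A$. By Lemma~\ref{lem-pair} and the maximality of $\tau$, any two distinct vectors of $X$ have inner product exactly $\tau$. For $b\in X$, \eqref{eq-X} then gives
$$3p(b)+\tau\Big(\frac{3-\tau}6-p(b)\Big)=\frac13,\qquad\text{that is,}\quad(3-\tau)\,p(b)=\frac{(1-\tau)(2-\tau)}6 .$$
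By \eqref{eq-one} we have $1\leq9p(b)+\tau^2(1-p(b))$. Hence
$$1-\tau^2\leq(9-\tau^2)\,p(b)=\frac{(3+\tau)(1-\tau)(2-\tau)}6 .$$
Dividing by $1-\tau$ yields $7\tau+\tau^2\leq0$, so $\tau=0$. Then every vector of $X$ has weight $\frac19$, while $X$ has total weight $\frac12$. This is impossible.
\end{proof}

Call $z$ a \emph{root} if $z=w+w'$, where $\ip{w}{w'}=-1$ and $w,w'$ lie both in $A$ or both in $B$. Roots have length $2$, and they exist by Lemma~\ref{lem-exist}.

\begin{lemma}\label{lem-root}
Let $z$ be a root and let $C=A$ or $B$. Then $\ip zw\in\{0,\pm2\}$ for all $w\in C$. The set $C_z\triangleq\{w\in C\mid\ip zw=2\}$ has total weight $\frac13$, and is a union of pairs $\{w,z-w\}$. The two vectors of a pair have equal weights and inner product $-1$. Vectors from different pairs have inner product $1$.
\end{lemma}

\begin{proof}
Say $z=a+a'$ with $a,a'\in A$, and consider $C=B$ first. The first assertion follows from (P1), and $B_z$ is the set $X$ of Lemma~\ref{lem-pair} with $t=1$. It has total weight $\frac13$, and for $b\in X$, \eqref{eq-X} gives
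$$\sum_{b'\in X}p(b')\big(\ip{b}{b'}-1\big)=0 .$$
The term $b'=b$ equals $2p(b)$. By Lemma~\ref{lem-pair} and (P1), every other term vanishes, except that $b'=z-b$ contributes $-2p(z-b)$ if it lies in $X$. So it does lie in $X$, and $p(z-b)=p(b)$. This proves the lemma for $B$.

It also shows that $z$ is a sum of two vectors of $B$ with inner product $-1$. Exchanging the roles of $A$ and $B$ proves the lemma for $A$.
\end{proof}

For $w,w'\in C$, write $w\sim w'$ if $\ip{w}{w'}$ is an odd integer. Suppose $w\sim w'$ and $w'\neq\pm w$. Then one of $w\pm w'$ is a root, and its inner product with every vector of $C$ is even. It follows that $\sim$ is an equivalence relation on $C$. By Lemma~\ref{lem-root}, $p$ is constant on each class, and each $C_z$ lies in a single class $K$. We say that the root $z$ \emph{belongs} to $K$. It then lies in the span of $K$ and is orthogonal to all other classes of $C$.

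\begin{lemma}\label{lem-class}
For $C=A$ or $B$, the spans of the classes of $C$ form an orthogonal decomposition of $\eta^\perp$, with dimensions $(3,3,3)$ or $(3,6)$. A class spanning a $3$-space has the form
$$K=\{\tfrac12(\pm z_1\pm z_2\pm z_3)\},$$
where $z_1,z_2,z_3$ are mutually orthogonal and $\pm z_1,\pm z_2,\pm z_3$ are all the roots belonging to $K$.
\end{lemma}

\begin{proof}
Let $K$ be a class of $C$ to which some root belongs, and let $w\in K$. Then $K$ has at least two lines, so there is $w'\in K$ such that $z_1=w+w'$ is a root. The set $C_{z_1}$ has total weight $\frac13$ and each weight is at most $\frac19$, so it contains a second pair $\{y,y'\}$. The vectors $z_2=w-y$ and $z_3=w-y'$ are roots belonging to $K$. By Lemma~\ref{lem-root}, $z_1,z_2,z_3$ are mutually orthogonal, and
\begin{equation}\label{eq-tetra}
w=\tfrac12(z_1+z_2+z_3),\qquad w'=w-z_2-z_3,\qquad y=w-z_2,\qquad y'=w-z_3 .
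\end{equation}
Thus the span of $K$ is spanned by the roots belonging to $K$. In particular $K$ is orthogonal to the other classes of $C$.

Suppose $K$ consists of $m$ lines of weight $\kappa$ and spans a space of dimension $d$. Let $k\geq2$ be the number of pairs in $C_{z_1}$. Lemma~\ref{lem-root}, equation \eqref{eq-one}, and the trace of (P2) on the span of $K$ give respectively
$$2k\kappa=\tfrac13,\qquad(m+8)\kappa=1,\qquad3m\kappa=\tfrac d3 .$$
Hence $m=6k-8$ and $d=9-\frac{12}k$, so $d\in\{3,5,6,7,8\}$. If $d=3$, then $k=2$ and $m=4$. In this case \eqref{eq-tetra} lists all the lines of $K$, and $K$ has the stated form.

Both $A$ and $B$ contain a class to which a root belongs. By (P1), no vector of $B$ is orthogonal to such a class of $A$. So each vector of $B$ has nonzero inner product with some root, and therefore every class of $B$ has a root belonging to it. The same holds for $A$. By (P2), each of $A$ and $B$ spans the $9$-dimensional space $\eta^\perp$. The only partitions of $9$ into parts from $\{3,5,6,7,8\}$ are $3+3+3$ and $3+6$.
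\end{proof}

\begin{proposition}\label{prop-ten}
If $n=10$ and $\mathcal R_\eta\neq0$, there is an orthonormal basis $\{e_p\}_{p\in I}$ of $\R^{10}$ in which $L=Q_{10}$ and $\eta=2e_0$.
\end{proposition}

\begin{proof}
Take a class $K=\{\frac12(\pm z_1\pm z_2\pm z_3)\}$ of $A$. Each $b\in B$ has inner product $\pm1$ with every vector of $K$, and $\ip{b}{z_i}\in\{0,\pm2\}$. So exactly one of the three numbers $\ip b{z_i}$ is nonzero.

We claim that $z_1,z_2,z_3$ belong to three different classes of $B$. Suppose that $z_1$ and $z_2$ belong to the same one, and choose $b\in B_{z_1}$ and $b'\in B_{z_2}$. Then $b\sim b'$ and $b'\neq\pm b$, so one of $b\pm b'$ is a root $z$. It is orthogonal to neither $z_1$ nor $z_2$. Hence it belongs to $K$ and equals some $\pm z_i$, which contradicts the orthogonality of the $z_i$. This proves the claim.

So $B$ has three classes, and by symmetry so does $A$. By the claim, the $i$-th class of $A$ and the $j$-th class of $B$ share exactly one pair of roots $\pm2e_{ij}$. The nine vectors $e_{ij}$ are orthonormal, and
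$$A=\{\pm e_{i1}\pm e_{i2}\pm e_{i3}\mid1\leq i\leq3\},\qquad B=\{\pm e_{1j}\pm e_{2j}\pm e_{3j}\mid1\leq j\leq3\}.$$
Put $e_0=\eta/2$. The vectors $w\pm e_0$ with $w\in A\cup B$ lie in $L$, and they generate $Q_{10}$. Thus $Q_{10}\subset L$. By Lemma~\ref{lem-Q}(3), any $y\in L$ differs from a vector of $Q_{10}$ by a vector of $L$ of length less than $2$, which must be zero. Hence $L=Q_{10}$.
\end{proof}

\section{Classification of conformally flat and $\lambda_1$-minimal tori}\label{sec-class}

\subsection{Tori of dimension at most $9$}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Section~\ref{sec-pre} the torus is flat, and the immersion is given by some $H\in\mathcal M(L)$. Every off-diagonal entry of $H$ is a value of some $h_\eta$ with $\eta\neq0$, and all these functions vanish by Proposition~\ref{prop-nine}. So $H$ is diagonal, and the immersion is \eqref{eq-homog} with $a\in P(L)$. Conversely, each such map is $\lambda_1$-minimal by Proposition~\ref{prop-moduli}.

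An isometry from $T_L$ to $T_{L'}$ has the form $u\mapsto Ou+u_0$, with $O$ orthogonal and $OL=L'$. For diagonal $H$ and $H'$, it matches the kernels \eqref{eq-kernel} exactly when $H'(O\xi,O\xi)=H(\xi,\xi)$ for all $\xi\in S$. This is the stated criterion for congruence.
\end{proof}

\begin{remark}\rm
Theorem~\ref{thm1} turns tables of lattices into classifications of immersions. The coordinates of \eqref{eq-homog} span the first eigenspace exactly when all $a_j>0$. Batut \cite{Batut} found that there are $118$ eutactic lattices of rank $5$. Hence exactly $118$ conformally flat $5$-tori have a $\lambda_1$-minimal immersion spanning the first eigenspace, and these immersions are the maps \eqref{eq-homog} with positive coefficients. We do not attempt to list the semi-eutactic lattices in higher dimensions.
\end{remark}

\subsection{Tori of dimension at least $10$}

\begin{proof}[Proof of Theorem~\ref{thm2}]
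Existence is given by Examples~\ref{ex-10} and~\ref{ex-n}. If a conformally flat $10$-torus has a non-homogeneous $\lambda_1$-minimal immersion, then it is flat and some $\mathcal R_\eta$ is nonzero. Its dual lattice is then $Q_{10}$ by Proposition~\ref{prop-ten}.

It remains to compute the dimensions for $L=Q_{10}$, using Lemma~\ref{lem-Q}. Each index lies in six words of weight $4$, so $\sum_{\xi\in S}\xi\xi^t$ is a multiple of $I_{10}$ and $L$ is eutactic. The vectors $2e_p$ are shortest, and any two indices lie in a common word of weight $4$. So the matrices $\xi\xi^t$ span the $55$-dimensional space of symmetric matrices. As $N=130$, we obtain $\dim P(L)=130-55=75$.

If $\mathcal R_\eta\neq0$, Proposition~\ref{prop-ten} shows that $\eta\in S$ and $\ip{\eta}{L}\subset2\Z$. Each word of weight $4$ meets some $\mathsf r_i$ in exactly one index. This excludes the $240$ shortest vectors with entries $\pm1$, and leaves $\eta=\pm2e_p$.

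For such $\eta$, the set $W_\eta$ consists of the vectors with entries $\pm1$ supported on a row or a column of the array in Lemma~\ref{lem-Q}(2). The off-diagonal entries of $\sum h(w)ww^t$ vanish exactly when the even function $h$ is constant on the eight vectors of each row and of each column. The diagonal entries then vanish exactly when each row value is the negative of each column value. Such an $h$ also satisfies $\sum h=0$. Thus $\dim\mathcal R_\eta=1$ for these $20$ vectors $\eta$, and Corollary~\ref{cor-dim} gives $\dim\mathcal M(L)=75+20=95$.
\end{proof}

\begin{remark}\rm
Corollary~\ref{cor-dim} applies in every dimension. For instance, the Leech lattice is eutactic, and for a shortest vector $\eta$ the set $W_\eta$ consists of $2300$ lines in $\R^{23}$ (see \cite{CS}). Since $2300>\frac{23\cdot24}2$, we have $\mathcal R_\eta\neq0$. So the maximizing torus of Theorem~\ref{thm3} has non-homogeneous $\lambda_1$-minimal immersions when $n=24$, whereas it has none when $n\leq9$.
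\end{remark}

\section{Berger's problem on conformally flat $n$-tori}\label{sec-berger}

In this section $L$ is an arbitrary lattice of rank $n\geq2$, with no normalization. For $c\in\R^k$ and $\rho>0$, the inverse stereographic projection
$$\sigma_{c,\rho}:\R^k\to\Sp^k,\qquad\sigma_{c,\rho}(y)=\frac{\big(2\rho(y-c),\ |y-c|^2-\rho^2\big)}{\rho^2+|y-c|^2},$$
is conformal and multiplies lengths by $2\rho/(\rho^2+|y-c|^2)$. We need Hersch's lemma \cite{Hersch,LY} in the following form. The proof is the barycenter argument of Douady and Earle \cite{DE}.

\begin{lemma}\label{lem-hersch}
If $\nu$ is a compactly supported probability measure on $\R^k$ without atoms, then $\int\sigma_{c,\rho}\,d\nu=0$ for some $c$ and $\rho$.
\end{lemma}

\begin{proof}
Consider
$$F(c,\rho)=\int\log\frac{\rho^2+|y-c|^2}{\rho}\,d\nu(y).$$
The integrand is at least $\log\max\{\rho,2|y-c|\}$, so $F\to\infty$ as $\rho+|c|\to\infty$. Choose $\delta>0$ such that every ball of radius $\delta$ has measure at most $\frac14$. For $\rho\leq\delta$ we have
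$$F\geq\tfrac14\log\rho+\tfrac34\log(\delta^2/\rho),$$
so $F\to\infty$ as $\rho\to0$, uniformly in $c$. Thus $F$ attains its minimum. Since $-\rho\,\nabla F=\int\sigma_{c,\rho}\,d\nu$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-circle}
For $r,s>0$ and $c\in\mathbb C$,
$$\frac1{2\pi}\int_0^{2\pi}\frac{2s\,d\theta}{s^2+|re^{i\theta}-c|^2}\leq\frac1r,$$
with equality if and only if $s^2+|c|^2=r^2$.
\end{lemma}

\begin{proof}
The mean value of $(\alpha-\beta\cos\theta)^{-1}$ is $(\alpha^2-\beta^2)^{-1/2}$ for $\alpha>|\beta|$. So the left-hand side equals
$$\frac{2s}{\sqrt{(s^2+r^2+|c|^2)^2-4r^2|c|^2}}=\frac{2s}{\sqrt{(s^2+|c|^2-r^2)^2+4r^2s^2}}\leq\frac1r,$$
and the case of equality can be read off.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Put $\theta_j=2\pi\ip{\xi_j}{u}$ and $r_j=1/(2\pi|\xi_j|)$, and define
$$\phi:T_L\to\mathbb C^n,\qquad\phi=(r_1e^{i\theta_1},\dots,r_ne^{i\theta_n}).$$
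The map $\phi$ need not be conformal, but the choice of radii gives $|d\phi|_{g_0}^2=n$. Since the $\xi_j$ are linearly independent, $(\theta_1,\dots,\theta_n)$ is a homomorphism of $T_L$ onto $(\R/2\pi\Z)^n$ with finite kernel. It therefore carries normalized Haar measure to normalized Haar measure, and $\phi_*dv_g$ has no atoms.

By Lemma~\ref{lem-hersch} there are $c=(c_1,\dots,c_n)\in\mathbb C^n$ and $\rho>0$ such that all coordinates of $\psi=\sigma_{c,\rho}\circ\phi$ have mean zero with respect to $g$. As $|\psi|=1$, the Rayleigh principle and H\"older's inequality give
\begin{equation}\label{eq-ray}
\lambda_1(g)V(g)\leq\int|d\psi|_g^2\,dv_g\leq V(g)^{1-\frac2n}\Big(\int|d\psi|_g^n\,dv_g\Big)^{\frac2n}.
\end{equation}
The last integral is conformally invariant. Hence
\begin{equation}\label{eq-energy}
\mathcal L_1(g)^{\frac n2}\leq\int|d\psi|_{g_0}^n\,dv_{g_0}.
\end{equation}

Put $s=\rho/\sqrt n$ and $D_j=s^2+|r_je^{i\theta_j}-c_j|^2$. Then $\rho^2+|\phi-c|^2=D_1+\dots+D_n$, and the inequality of arithmetic and geometric means gives
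\begin{equation}\label{eq-amgm}
|d\psi|_{g_0}^n=\Big(\frac{2\rho\sqrt n}{D_1+\dots+D_n}\Big)^n=\Big(\frac{2s}{\frac1n(D_1+\dots+D_n)}\Big)^n\leq\prod_{j=1}^n\frac{2s}{D_j}.
\end{equation}
The $j$-th factor depends only on $\theta_j$. By Fubini's theorem and Lemma~\ref{lem-circle},
\begin{equation}\label{eq-fubini}
\int\prod_{j=1}^n\frac{2s}{D_j}\,dv_{g_0}=V(g_0)\prod_{j=1}^n\frac1{2\pi}\int_0^{2\pi}\frac{2s\,d\theta_j}{D_j}\leq V(g_0)\prod_{j=1}^n2\pi|\xi_j| .
\end{equation}
Combining \eqref{eq-energy}, \eqref{eq-amgm} and \eqref{eq-fubini} proves the inequality.

Suppose that equality holds. By \eqref{eq-amgm}, $D_1=\dots=D_n$ everywhere. These are functions of independent variables and $n\geq2$, so they are constant. Thus $c=0$ and all the $r_j$ equal one number $r$. Equality in \eqref{eq-fubini} gives $s=r$, so $\rho=|\phi|$ and
$$\psi=\tfrac1{\sqrt n}\,(e^{i\theta_1},\dots,e^{i\theta_n},0).$$
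Equality in \eqref{eq-ray} shows that $\cos\theta_j$ and $\sin\theta_j$ are first eigenfunctions of $g$. Applying the Laplacian of $g$ to $\cos^2\theta_j+\sin^2\theta_j=1$ gives $|d\theta_j|_g^2=\lambda_1(g)$. Since $|d\theta_j|_{g_0}$ is a nonzero constant, $g$ is a constant multiple of $g_0$. The functions $e^{i\theta_j}$ are then first eigenfunctions of $g_0$, so the $\xi_j$ are shortest vectors.

Conversely, if $g$ is a constant multiple of $g_0$ and the $\xi_j$ are shortest, both sides of the inequality equal $4\pi^2|\xi_1|^2V(g_0)^{2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $g$ be conformal to the flat metric $g_0$ of $T_L$. Minkowski's theorem on successive minima (see \cite[Chapter~VIII]{Cassels} or \cite[Theorem~2.6.8]{Mar}) states that $L$ contains linearly independent vectors $\xi_1,\dots,\xi_n$ with
$$|\xi_1|\cdots|\xi_n|\leq\gamma_n^{n/2}\operatorname{covol}(L).$$
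Since $V(g_0)=1/\operatorname{covol}(L)$, Theorem~\ref{thm4} gives $\mathcal L_1(g)\leq4\pi^2\gamma_n$. If equality holds here, it holds in Theorem~\ref{thm4}, so $g$ is a constant multiple of $g_0$. Finally,
$$\mathcal L_1(g_0)=4\pi^2\,\frac{\min\{|\xi|^2:\xi\in L\setminus\{0\}\}}{\operatorname{covol}(L)^{2/n}},$$
which equals $4\pi^2\gamma_n$ exactly when $L$ is a densest lattice.
\end{proof}

\end{document}
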